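\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rk}{\mathrm{rk}}

\title[Elementary stability over Dedekind domains]{An elementary proof of homological stability for\\ general linear groups over Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Randal-Williams has shown that the $d$th homology groups of the automorphism groups of all finitely-generated projective modules over a Dedekind domain form a module which is generated in ranks $\leq 2d$ and presented in ranks $\leq 2d+1$. We give a short self-contained proof using only unimodular sequences. It also improves the stable range for each individual stabilisation map.
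\end{abstract}

\maketitle

\section{Introduction}

Over a Dedekind domain there is a stabilisation map for each ideal class, and Randal-Williams \cite{RW} has proved a homological stability theorem which involves all of them at once. The purpose of this note is to show that his theorem is a formal consequence of ordinary stability for a single one of these maps, provided that this is known in a slightly better range, and that the better range can be reached directly by classical means. We use nothing beyond the basic theory of Dedekind domains and the spectral sequence for a group acting on a chain complex.

\subsection{Projective modules}

Fix a Dedekind domain $\cO$. Throughout, $L$, $M$, $N$, and $P$ denote finitely-generated projective $\cO$-modules, $M^*$ is the dual of $M$, and homology is integral. By Steinitz's theorem \cite[\S 1]{Milnor}, a module $M$ of rank $n \geq 1$ is isomorphic to $\cO^{n-1} \oplus L$ with $[L] = [\Lambda^n M] \in \Pic(\cO)$. In particular $M \oplus \cO \cong M' \oplus \cO$ implies $M \cong M'$.

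A sequence of vectors in $M$ is \emph{unimodular} if it is a basis of a direct summand. By the cancellation property just stated, $\GL(M)$ acts transitively on the unimodular sequences of any given length.

\subsection{Earlier results}

Stability for the groups $\GL(M)$ goes back to Charney \cite{Charney}, with a range of slope $\tfrac14$. For free $M$, van der Kallen \cite[Theorem 4.11]{vdK} proved that $H_d(\GL(M)) \to H_d(\GL(M \oplus \cO))$ is onto for $\rk(M) \geq 2d$ and bijective for $\rk(M) \geq 2d+1$. For general $M$, the work of Friedrich \cite{Friedrich} gives these conclusions for $\rk(M) \geq 2d+3$ and $\rk(M) \geq 2d+4$ respectively, and \cite[Theorem 1.1]{RW} gives them for $\rk(M) \geq 2d+1$ and $\rk(M) \geq 2d+3$.

The last of these is deduced from Theorem \ref{thm:Module} below. The proof of that theorem in \cite{RW} combines the theory of cellular $E_k$-algebras \cite{GKRW} with Charney's theorem on the split Tits building, a comparison of split and ordinary Steinberg modules (since extended to all ranks by Armeanu and Miller \cite{AM}), and a theorem of Church, Farb, and Putman \cite{CFP} on coinvariants of Steinberg modules, which is brought to bear by way of reductive Borel--Serre categories \cite{CJ, Jansen}. None of these is needed here.

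\subsection{The stability statements}

We first show that van der Kallen's range is valid for every projective module.

\begin{thm}\label{thm:Stab}
If $L$ has rank $1$ then the stabilisation map
$$H_d(\GL(M)) \lra H_d(\GL(M \oplus L))$$
is surjective for $\rk(M) \geq 2d$ and bijective for $\rk(M) \geq 2d+1$.
\end{thm}

Let $A$ be the monoid ring of the isomorphism classes of finitely-generated projective $\cO$-modules under direct sum, graded by rank; this is the ring $A_\cO$ of \cite{RW}. Letting $[N]$ act by $- \oplus \mathrm{Id}_N$ makes
$$V_d := \bigoplus_{[M]} H_d(\GL(M))$$
into a graded $A$-module. A few lines of algebra lead from Theorem \ref{thm:Stab} to the main theorem of \cite{RW}, which is Theorem 1.2 there.

\begin{thm}[Randal-Williams]\label{thm:Module}
For every $d \geq 0$ there is an exact sequence $F' \to F \to V_d \to 0$ of graded $A$-modules, with $F$ free on generators of grading $\leq 2d$ and $F'$ free on generators of grading $\leq 2d+1$.
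\end{thm}

The paper \cite{RW} also contains stability theorems for abstract $E_k$-algebras and for reductive Borel--Serre spaces. We bypass these, and do not reprove them.

\subsection{The method and its sources}

For $k, l \geq 0$ let $G(k,M,l)$ be the group of those automorphisms $g$ of $\cO^k \oplus M \oplus \cO^l$ such that $g-1$ vanishes on $\cO^k$ and has image in $\cO^k \oplus M$. In block form,
$$G(k,M,l) = \begin{pmatrix} 1 & * & * \\ 0 & \GL(M) & * \\ 0 & 0 & 1 \end{pmatrix},$$
so it has $\GL(M)$ as a retract. We prove Theorem \ref{thm:Stab} together with the following.

\begin{thm}\label{thm:Block}
The map $H_d(\GL(M)) \to H_d(G(k,M,l))$ is bijective for $\rk(M) \geq 2d$.
\end{thm}

The strategy is that of Maazen \cite{Maazen} and van der Kallen \cite{vdK}, who apply Quillen's spectral sequence argument to unimodular sequences in both linear and affine spaces. Section \ref{sec:Acyclic} is a compressed form of the proof of \cite[Theorem 2.6]{vdK}, which was adapted to non-free modules in \cite[\S 2.1]{Friedrich}. In particular the device of using two parallel cosets is van der Kallen's. Working directly with a filtered complex of words is in the spirit of Kerz \cite{Kerz}, passing to dual modules is a trick of Charney \cite{Charney}, and comparing $A$ with the polynomial ring on $[\cO]$ occurs in the proof of \cite[Lemma 2.1]{RW}.

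What we add is the following. Lemma \ref{lem:Large} lets us count the full rank of a module, rather than the rank of its largest free summand. Lemma \ref{lem:H1} deals with the one place where a non-free module has too few unimodular sequences for the usual argument. Finally, Lemma \ref{lem:Algebra} shows that the resulting range is exactly what Theorem \ref{thm:Module} requires.

\section{Unimodular sequences}\label{sec:Acyclic}

\subsection{Large sets}

Consider the ideal $\{f(v) \mid f \in P^*\}$ attached to a vector $v \in P$. It shows that $v$ is unimodular precisely when it is nonzero in $P/\fm P$ for every maximal ideal $\fm$, and that a nonzero vector vanishes modulo only finitely many $\fm$. We begin with a standard general position argument.

\begin{lem}\label{lem:CRT}
Let $Y \subset P$ be a coset of a submodule. If $Y$ contains two linearly independent vectors, and $Y \not\subset \fm P$ for every maximal ideal $\fm$, then $Y$ contains a unimodular vector.
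\end{lem}

\begin{proof}
Choose $0 \neq y \in Y$, and let $S$ be the finite set of maximal ideals modulo which $y$ vanishes. By the Chinese remainder theorem there is a $y' \in Y$ which is nonzero modulo each $\fm \in S$. We may suppose that $y'$ is independent of $y$: if not, add $a(y''-y)$ to it, where $y'' \in Y$ is independent of $y$ and $a \neq 0$ lies in every $\fm \in S$.

Now $y \wedge y' \neq 0$, so $y$ and $y'$ are independent modulo all maximal ideals outside a finite set $T$. Modulo each $\fm \in T$ at least one of them is nonzero, and we choose $t \in \cO$ congruent to $0$ or $1$ modulo each such $\fm$ accordingly. Then $(1-t)y + ty' \in Y$ is nonzero modulo every maximal ideal, whether in $T$ or not.
\end{proof}

A \emph{set over $P$} is a set $Z$ with a function $Z \to P$, not necessarily injective. It is then also a set over each quotient of $P$. A sequence in $Z$ is called unimodular if its image in $P$ is. For a unimodular sequence $\tau$ we write $P/\tau$ for the quotient of $P$ by its span. This is projective, and a concatenation $(\tau,\tau')$ is unimodular over $P$ if and only if $\tau'$ is unimodular over $P/\tau$.

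\begin{defn}
For $r \geq 3$, a set over $P$ is \emph{$r$-large} if its image contains
$$(e_1 + N) \cup (e_2 + N)$$
for some direct summand $\cO e_1 \oplus \cO e_2 \oplus N$ of $P$ with $e_1, e_2 \neq 0$ and $\rk(N) = r-2$. It is \emph{$2$-large} if its image contains a unimodular vector. For $r \leq 1$, every set over $P$ is $r$-large.
\end{defn}

\begin{lem}\label{lem:Large}\mbox{}
\begin{enumerate}[(i)]
\item If $\cO e \oplus N$ is a summand of $P$ of rank $r$, with $e \neq 0$, then $e+N$ is $r$-large.
\item If $Z$ is $r$-large over $P$ and $v \in P$ is unimodular, then $Z$ is $(r-1)$-large over $P/v$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are clear for $r \leq 2$, so let $r \geq 3$. For (i), write $N = \cO u \oplus N'$ with $u \neq 0$, and observe that $e+N$ contains $(e+N') \cup (e+u+N')$. For (ii), let $e_1$, $e_2$, $N$ be as in the definition.

Suppose that $r=3$. The coset $e_1+N$ generates the rank $2$ summand $Q = \cO e_1 \oplus N$. If $v \in Q$ then $e_2$ is unimodular in $P/v$. If $v \notin Q$ then $Q$ injects into $P/v$, as $P/Q$ is torsion-free. Moreover $Q$ has nonzero image in $P/v$ modulo each $\fm$, as $Q/\fm Q$ is $2$-dimensional. So Lemma \ref{lem:CRT} applies to the image of $e_1+N$ in $P/v$.

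Suppose that $r \geq 4$. The coset $\{f \in P^* \mid f(v)=1\}$ generates $P^*$, so its image in $N^*$ generates $N^*$, which has rank $\geq 2$. By Lemma \ref{lem:CRT} this image contains a unimodular element. That is, there are $f \in P^*$ and $u \in N$ with $f(v) = f(u) = 1$. Put $e_i' = e_i - f(e_i)u$ and $N' = N \cap \ker f$, so that $e_i' + N' \subset e_i + N$ and
$$\cO e_1 \oplus \cO e_2 \oplus N = (\cO e_1' \oplus \cO e_2' \oplus N') \oplus \cO u.$$
The term in brackets is a rank $r-1$ summand of $\ker f$, and $\ker f \to P/v$ is an isomorphism.
\end{proof}

\subsection{Acyclicity}

For a set $Z$ over $P$ and $p \geq 0$, let $C_p(Z,P)$ be the free abelian group on the unimodular sequences of length $p$ in $Z$. Thus $C_0(Z,P) = \bZ$, generated by the empty sequence. These form a chain complex, with
$$\partial(z_1, \ldots, z_p) = \sum_{i=1}^p (-1)^{i-1}(z_1, \ldots, \widehat{z_i}, \ldots, z_p).$$

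\begin{thm}\label{thm:Acyclic}
If $Z$ is $r$-large over $P$ then $H_p(C_*(Z,P)) = 0$ for $p \leq r-2$.
\end{thm}

\begin{proof}
This is immediate for $r \leq 2$. Let $r \geq 3$, and assume the theorem for smaller values of $r$. We first prove:
\begin{itemize}
\item[($*$)] Let $X \subset Y$ be sets over $P$, such that $X$ is $(r-1)$-large over $P/w$ for each unimodular $w \in Y \setminus X$. Then $H_p(C_*(X,P)) \to H_p(C_*(Y,P))$ is surjective for $p \leq r-2$.
\end{itemize}
Let $F_j \subset C_*(Y,P)$ be spanned by the sequences whose entries after the $j$th all lie in $X$. This is a finite filtration by subcomplexes, with $F_0 = C_*(X,P)$. For $j \geq 1$, deleting one of the first $j$ entries of a sequence in $F_j$ gives a sequence in $F_{j-1}$. Hence, up to the sign of the differential,
$$F_j/F_{j-1} \cong \bigoplus_\tau C_{*-j}(X,P/\tau),$$
where $\tau$ runs over the unimodular sequences of length $j$ in $Y$ whose last entry $w$ is not in $X$. Dividing first by $w$, and then by the other entries of $\tau$ using Lemma \ref{lem:Large} (ii), we see that $X$ is $(r-j)$-large over $P/\tau$. By induction $F_j/F_{j-1}$ has no homology in degrees $\leq j + (r-j-2) = r-2$, which proves ($*$).

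Now choose subsets $E_1, E_2 \subset Z$ mapping bijectively onto cosets $e_1+N$ and $e_2+N$ as in the definition of $r$-large, and identify them with these cosets. By Lemma \ref{lem:Large} (ii), ($*$) applies to $E_1 \cup E_2 \subset Z$. It also applies to $E_1 \subset E_1 \cup E_2$, by Lemma \ref{lem:Large} (i), because for $w \in E_2$ the module $\cO e_1 \oplus N$ maps isomorphically onto a summand of $P/w$. So $C_*(E_1,P) \to C_*(Z,P)$ is surjective on homology in degrees $\leq r-2$. But $\tau \mapsto (e_2,\tau)$ is a nullhomotopy of this map.
\end{proof}

\section{Proof of Theorems \ref{thm:Stab} and \ref{thm:Block}}

\subsection{Two actions}

Let $M$ have rank $n \geq 2$, and choose a decomposition $M = \cO u_1 \oplus \cdots \oplus \cO u_{n-1} \oplus L$ with $L$ of rank $1$. We treat two situations in parallel. Each consists of a group $G$ of automorphisms of a module $W$, a $G$-invariant subset $Z \subset W$, an integer $r$, and vectors $v_1, \ldots, v_{r-1} \in Z$.

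\vspace{1ex}
\noindent\textbf{The linear case.} Here $G = \GL(M)$ and $Z = W = M$, considered as a set over $M$. We put $r=n$ and $v_i = u_i$.

\vspace{1ex}
\noindent\textbf{The affine case.} Here $G = G(k,M,l)$ with $l \geq 1$, and $W = \cO^k \oplus M \oplus \cO^l$. Write $\cO^l = \cO^{l-1} \oplus \cO e$ and let $Z = e + (\cO^k \oplus M)$, considered as a set over $W/\cO^k$. We put $r = n+1$, $v_1 = e$, and $v_{i+1} = e+u_i$.

\vspace{1ex}
In both cases $G$ acts on the complex $C_*$ of unimodular sequences in $Z$. The set $Z$ is $r$-large by Lemma \ref{lem:Large} (i), so
\begin{equation}\label{eq:Acyclic}
H_p(C_*) = 0 \quad \text{for } p \leq r-2.
\end{equation}
For $1 \leq p \leq r-1$, let $G_p \leq G$ be the stabiliser of the unimodular sequence $(v_1, \ldots, v_p)$, and let $M_p \subset M$ be spanned by $L$ and the last $r-p-1$ of the $u_i$. Then $\rk(M_p) = r-p$ and
\begin{equation}\label{eq:Decomp}
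W = \cO v_1 \oplus \cdots \oplus \cO v_p \oplus M_p \oplus R,
\end{equation}
where $R = 0$ in the linear case and $R = \cO^k \oplus \cO^{l-1}$ in the affine case. Extending by the identity makes $\GL(M_p)$ a subgroup of $G_p$, and for $p \geq 2$ the inclusion $\GL(M_p) \subset \GL(M_{p-1})$ is stabilisation by $\cO$. We set $G_0 = G$.

\begin{lem}\label{lem:Action}
Let $1 \leq p \leq r-1$.
\begin{enumerate}[(i)]
\item $G$ acts transitively on the unimodular sequences of length $p$ in $Z$.
\item $G_p$ is isomorphic to $G(p,M_p,0)$ in the linear case, and to $G(k+p-1,M_p,l-1)$ in the affine case, compatibly with the inclusions of $\GL(M_p)$.
\item Each permutation of $v_1, \ldots, v_p$ is induced by an element of $G$ which commutes with $\GL(M_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the linear case, (i) is cancellation and (ii) is the definition. In the affine case, let $(w_1, \ldots, w_p)$ be unimodular. The automorphism which sends $e$ to $w_1$ and is the identity on $W' = \cO^k \oplus M \oplus \cO^{l-1}$ lies in $G$, so we may suppose that $w_1 = e$. Then a basis of $\cO^k$ followed by $w_2-e, \ldots, w_p-e$ is a unimodular sequence in $\cO^k \oplus M$. By cancellation, some automorphism of $\cO^k \oplus M$ is the identity on $\cO^k$ and sends $u_i$ to $w_{i+1}-e$ for $i<p$. Extending it by the identity on $\cO^l$ proves (i). The group $G_p$ consists of the elements of $G$ which fix $e, u_1, \ldots, u_{p-1}$, so restriction to $W'$ gives (ii).

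For (iii), in either case, permute the $v_i$ and use the identity on the other summands of \eqref{eq:Decomp}. This lies in $G$ because $v_i - v_j \in M$.
\end{proof}

\begin{lem}\label{lem:H1}
If $r \geq 3$ then $H_1(G_1) \to H_1(G)$ is surjective.
\end{lem}

\begin{proof}
Use \eqref{eq:Decomp} with $p=2$. Put $u = v_2-v_1$, and let $\lambda \in W^*$ send $v_1$ and $v_2$ to $1$ and vanish on $M_2 \oplus R$. As $\lambda(u)=0$, the formula $t(x) = x + \lambda(x)u$ defines an element $t \in G$, and $tv_1 = v_2$.

The graph whose vertices and edges are the unimodular sequences of lengths $1$ and $2$ is connected, by \eqref{eq:Acyclic}, and each edge has the form $(gv_1, gtv_1)$. Let $H \leq G$ be generated by $G_1$ and $t$. One end of such an edge lies in the orbit $Hv_1$ if and only if $g \in H$, and the same is true of the other end. So $Hv_1$ contains every vertex, and $H=G$.

It remains to see that $t$ is a product of commutators. As $M_2$ is a nonzero projective module, there are $m_i \in M_2$ and $\phi_i \in M_2^*$ with $\sum_i \phi_i(m_i) = 1$. Extend the $\phi_i$ by zero on the other summands. The maps $x \mapsto x + \phi_i(x)u$ and $x \mapsto x + \lambda(x)m_i$ lie in $G$, and their commutator is $x \mapsto x + \phi_i(m_i)\lambda(x)u$. The product of these commutators is $t$.
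\end{proof}

\subsection{The spectral sequence}

There is a first quadrant spectral sequence \cite[VII.5]{Brown}
$$E^1_{p,q} = H_q(G;C_p) \Longrightarrow H_{p+q}(G;C_*), \qquad d^s : E^s_{p,q} \lra E^s_{p-s,q+s-1},$$
and \eqref{eq:Acyclic} shows that $E^\infty_{p,q} = 0$ for $p+q \leq r-2$. By Lemma \ref{lem:Action} (i) and Shapiro's lemma, $E^1_{p,q} = H_q(G_p)$ for $0 \leq p \leq r-1$. The differential $d^1 : E^1_{1,q} \to E^1_{0,q}$ is induced by the inclusion $G_1 \subset G$.

More generally, let $1 \leq p \leq r-1$. The $i$th face of $(v_1, \ldots, v_p)$ is $g_i(v_1, \ldots, v_{p-1})$ for some $g_i \in G$ as in Lemma \ref{lem:Action} (iii), and the $i$th face map $H_q(G_p) \to H_q(G_{p-1})$ is induced by $h \mapsto g_i^{-1}hg_i$. On $\GL(M_p)$ this is the inclusion, whatever $i$ is. Taking the alternating sum, we find that
\begin{equation}\label{eq:d1}
H_q(\GL(M_p)) \lra E^1_{p,q} \overset{d^1}{\lra} E^1_{p-1,q} \quad \text{is} \quad
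\begin{cases}
\text{zero} & p \text{ even},\\
\text{induced by inclusion} & p \text{ odd}.
\end{cases}
\end{equation}

Write $(\mathrm{S}_d)$ for the statement of Theorem \ref{thm:Stab} in degree $d$ for $L = \cO$ and all $M$, and $(\mathrm{T}_d)$ for that of Theorem \ref{thm:Block} in degree $d$ for all $k$, $M$, and $l$. Both are trivially true when $d=0$.

\begin{lem}\label{lem:Step}
Let $d \geq 1$, and assume $(\mathrm{S}_q)$ and $(\mathrm{T}_q)$ for all $q<d$. In both the linear and the affine case, the map $H_d(G_1) \to H_d(G)$ is
\begin{enumerate}[(i)]
\item surjective if $r \geq 2d+1$, and
\item injective if $r \geq 2d+2$ and $(\mathrm{T}_d)$ holds.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that $E^2_{p,q} = 0$ whenever
\begin{equation}\label{eq:Range}
q<d, \qquad p \geq 2, \qquad r-p \geq 2q+1, \qquad \text{and } r-p \geq 2 \text{ if $p$ is even}.
\end{equation}
Indeed, Lemma \ref{lem:Action} (ii) and $(\mathrm{T}_q)$ identify $E^1_{p,q}$ with $H_q(\GL(M_p))$, and $E^1_{p-1,q}$ with $H_q(\GL(M_{p-1}))$. If $p$ is odd then by \eqref{eq:d1} the differential between these is the stabilisation map, which is injective by $(\mathrm{S}_q)$ as $\rk(M_p) \geq 2q+1$. If $p$ is even then $p+1 \leq r-1$, and by \eqref{eq:d1} the image of the differential entering $E^1_{p,q}$ contains the image of $H_q(\GL(M_{p+1}))$. This is everything, by $(\mathrm{S}_q)$, as $\rk(M_{p+1}) \geq 2q$. The claim follows.

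For (i), Lemma \ref{lem:H1} allows us to suppose that $d \geq 2$. The cokernel of our map is $E^2_{0,d}$, and $E^\infty_{0,d} = 0$ because $d \leq r-2$. The differentials $d^s$ with $s \geq 2$ which arrive at this position start at positions $(p,q)$ with $p+q = d+1$ and $q<d$. These have $r-p \geq d+q$, so satisfy \eqref{eq:Range}. Hence $E^2_{0,d} = 0$.

For (ii), we have $\rk(M_2) \geq 2d$, so $(\mathrm{T}_d)$ and \eqref{eq:d1} show that $d^1 : E^1_{2,d} \to E^1_{1,d}$ is zero. The kernel of our map is therefore $E^2_{1,d}$, and $E^\infty_{1,d} = 0$ because $d+1 \leq r-2$. No differential $d^s$ with $s \geq 2$ can leave this position, and those which arrive start at positions $(p,q)$ with $p+q = d+2$ and $q<d$. Again $r-p \geq d+q$, so these satisfy \eqref{eq:Range}; note that for $d=1$ the only such position is $(3,0)$, where $p$ is odd. Hence $E^2_{1,d} = 0$.
\end{proof}

\subsection{The induction}

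Let $d \geq 1$, assume $(\mathrm{S}_q)$ and $(\mathrm{T}_q)$ for $q<d$, and let $\rk(M) \geq 2d$.

We first prove $(\mathrm{T}_d)$. In the affine case $r \geq 2d+1$ and $G_1 = G(k,M,l-1)$, so Lemma \ref{lem:Step} (i) says that $H_d(G(k,M,l-1)) \to H_d(G(k,M,l))$ is surjective. Iterating, so is
$$H_d(G(k,M,0)) \lra H_d(G(k,M,l)).$$
Taking the inverse transpose gives an isomorphism $G(k,M,0) \cong G(0,M^*,k)$ which carries $\GL(M)$ to $\GL(M^*)$. The surjectivity just proved, with $(0,M^*,k)$ in place of $(k,M,l)$, therefore shows that $H_d(\GL(M)) \to H_d(G(k,M,0))$ is surjective too. So $H_d(\GL(M)) \to H_d(G(k,M,l))$ is surjective, and it is injective as $\GL(M)$ is a retract. This proves $(\mathrm{T}_d)$.

To prove $(\mathrm{S}_d)$, apply the linear case to the module $\cO \oplus M$, decomposed so that $M_1 = M$. Then $r = \rk(M)+1$, and the stabilisation map factors as
$$H_d(\GL(M)) \lra H_d(G(1,M,0)) = H_d(G_1) \lra H_d(\GL(\cO \oplus M)).$$
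The first map is bijective by $(\mathrm{T}_d)$. By Lemma \ref{lem:Step} the second is surjective, and is bijective if $\rk(M) \geq 2d+1$.

This completes the induction, proving Theorem \ref{thm:Block} and the case $L=\cO$ of Theorem \ref{thm:Stab}. The general case follows, as tensoring with $L^*$ identifies the inclusion $\GL(M) \subset \GL(M \oplus L)$ with $\GL(M \otimes L^*) \subset \GL((M \otimes L^*) \oplus \cO)$. \qed

\section{Proof of Theorem \ref{thm:Module}}

Let $\sigma = [\cO] \in A(1)$. By Steinitz's theorem, for $n \geq 1$ adding $\cO$ is a bijection from the isomorphism classes of rank $n$ to those of rank $n+1$. In particular $\sigma : A(n) \to A(n+1)$ is bijective for $n \geq 1$.

\begin{lem}\label{lem:Algebra}
Let $m \geq 0$, and let $V$ be a non-negatively graded $A$-module such that $\sigma : V(n) \to V(n+1)$ is surjective for $n \geq m$ and injective for $n \geq m+1$. Then $V$ has a presentation with generators in gradings $\leq m$ and relations in gradings $\leq m+1$.
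\end{lem}

\begin{proof}
By surjectivity there is an epimorphism $F \to V$ with $F$ free on generators of grading $\leq m$. Let $K$ be its kernel, and let $x \in K(n+1)$ with $n \geq m+1$. The map $\sigma : F(n) \to F(n+1)$ is bijective, so $x = \sigma y$ for some $y \in F(n)$. The image of $y$ in $V(n)$ is annihilated by $\sigma$, so is zero, and hence $y \in K(n)$. Thus $K$ is generated in gradings $\leq m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Module}]
The module $V_0 = A$ is free on one generator of grading $0$. For $d \geq 1$ and $n \geq 2d$, the map $\sigma : V_d(n) \to V_d(n+1)$ is the direct sum of the stabilisation maps $H_d(\GL(M)) \to H_d(\GL(M \oplus \cO))$ over the isomorphism classes of rank $n$. By Theorem \ref{thm:Stab}, Lemma \ref{lem:Algebra} applies with $m=2d$.
\end{proof}

\begin{rem}
The same proofs work with coefficients in any commutative ring $\Bbbk$, with $A \otimes \Bbbk$ in place of $A$. The complex $C_*$ is free, so \eqref{eq:Acyclic} holds for $C_* \otimes \Bbbk$, and Lemma \ref{lem:H1} carries over because $H_1(G;\Bbbk) = H_1(G) \otimes \Bbbk$.
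\end{rem}

\begin{rem}
For $d=1$ neither bound in Theorem \ref{thm:Stab} can be lowered. When $\cO = \bZ[\sqrt{-5}]$, the groups $H_1(\GL(\cO^n))$ for $n=1,2,3$ are $\bZ/2$, $(\bZ/2)^5$, and $\bZ/2$; see \cite[\S 5]{RW}.
\end{rem}

\begin{thebibliography}{GKRW}

\bibitem[AM]{AM}
D.~Armeanu and J.~Miller, \emph{On split Steinberg modules and Steinberg modules}, arXiv:2407.18208.

\bibitem[Bro]{Brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Cha]{Charney}
R.~Charney, \emph{Homology stability for $\GL_n$ of a Dedekind domain}, Invent. Math. \textbf{56} (1980), 1--17.

\bibitem[CFP]{CFP}
T.~Church, B.~Farb, and A.~Putman, \emph{Integrality in the Steinberg module and the top-dimensional cohomology of $\mathrm{SL}_n(\cO_K)$}, Amer. J. Math. \textbf{141} (2019), 1375--1419.

\bibitem[CJ]{CJ}
D.~Clausen and M.~{\O}. Jansen, \emph{The reductive Borel--Serre compactification as a model for unstable algebraic K-theory}, arXiv:2108.01924.

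\bibitem[Fri]{Friedrich}
N.~Friedrich, \emph{Homological stability of automorphism groups of quadratic modules and manifolds}, arXiv:1612.04584.

\bibitem[GKRW]{GKRW}
S.~Galatius, A.~Kupers, and O.~Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem[Jan]{Jansen}
M.~{\O}. Jansen, \emph{Unstable algebraic K-theory: homological stability and other observations}, arXiv:2405.02065.

\bibitem[vdK]{vdK}
W.~van der Kallen, \emph{Homology stability for linear groups}, Invent. Math. \textbf{60} (1980), 269--295.

\bibitem[Ker]{Kerz}
M.~C. Kerz, \emph{The complex of words and Nakaoka stability}, arXiv:math/0410261.

\bibitem[Maa]{Maazen}
H.~Maazen, \emph{Homology stability for the general linear group}, Ph.D. thesis, Utrecht, 1979.

\bibitem[Mil]{Milnor}
J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Annals of Mathematics Studies 72, Princeton University Press, 1971.

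\bibitem[RW]{RW}
O.~Randal-Williams, \emph{Homological stability for general linear groups over Dedekind domains}, arXiv:2405.07566.

\end{thebibliography}

\end{document}
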